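# Ironing with Outside Options and Income Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve one-dimensional screening problems in which the objective is nonlinear, preferences need not be quasi-linear, and agents hold an arbitrary menu of outside options. No hazard-rate condition is imposed. The main hypothesis is *pool complementarity*: the payoff from an interval of types who share a contract is supermodular in the utilities of its two end types. We prove that: (i) the monotonicity constraint can be deleted once the problem is written in terms of tariffs; (ii) better outside options benefit every type; and (iii) for every menu, the optimal indirect utility is a lower envelope of the optima of problems with only two participation constraints, provided these optima are unique. Among smooth, strictly concave programs over convex functions, pool complementarity is also necessary for (i) or (ii) to survive linear perturbations of the objective. In quasi-linear screening, the envelope is a closed-form min–max formula. In monopoly insurance and income taxation, it is generated by a planar differential system.

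## 1. Introduction

This paper studies screening when agents can walk away to a menu of alternatives, such as a competitor's products, a public option, or a foreign tax schedule. The designer must decide which types to bunch and which types to hold to their reservation utility. These decisions interact, and the usual method is to guess both sets and then verify the guess.

Augias and Uhe (2025) show that the feasible indirect utilities form a *convex function interval* (CFI), and they develop extreme-point and verification methods for linear objectives. They leave the nonlinear problem open, naming the models of Mussa and Rosen (1978), Stiglitz (1977) and Mirrlees (1971) as targets. In these models the optimum need not be an extreme point. In the last two, the objective is also nonlinear in the level of utility, so standard ironing does not apply even with a single outside option. We give one solution method for all three.

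Our first result (Theorem 1) removes the monotonicity constraint. A tariff is a path that follows the indifference curves of successively higher types. We allow the path to visit types in any order, and concavify the resulting integrand pointwise. Under *pool complementarity*, this does not raise the value. What remains is an ordinary obstacle problem.

Our second result (Theorem 2) is a comparison principle. If the outside menu improves for some types, then no type loses after the designer re-optimizes. A converse identifies pool complementarity as the exact condition behind both theorems.

Our main result (Theorem 3) constructs the optimum. Call a mechanism a *benchmark* if it is optimal when only the lowest and highest types have participation constraints. Benchmarks form a two-parameter family that does not depend on the outside menu. When each benchmark problem has a unique solution,

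$$u^\star=\inf\{u:\ u\text{ is a benchmark utility and }u\ge u_0\},$$

where $u_0$ is the reservation utility. Theorem 4 identifies the benchmarks with the trajectories of two differential equations. Thus ironing is done once, and every outside menu is then handled by taking an envelope.

In quasi-linear screening with valuation $v(\theta,q)$, the solution becomes (Theorem 5)

$$u^\star(\theta)=\min_{\gamma\in[0,1]}\ \max_{\tau\in\Theta}\Big\{u_0(\tau)+\int_\tau^\theta v_\theta\big(s,X_\gamma(s)\big)\,ds\Big\}. \tag{1}$$

Here $X_\gamma$ is the textbook ironed allocation, computed with $\gamma-F$ in place of $1-F$. In insurance, we find that a public option harms none of a monopolist's customers. In taxation, we find that more redistributive welfare weights rotate the optimal schedule around a single income level, despite bunching, income effects and emigration constraints. A two-good example shows that the comparison principle fails with multidimensional types.

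### 1.1 Discussion of the Literature

**Type-dependent participation.** Jullien (2000) characterizes quasi-linear optima through a multiplier on the participation constraints, which must be found together with the allocation. Formula (1) comes with an explicit multiplier and does not need his potential-separation assumption. Like Augias and Uhe, we retain his assumptions that all types participate and that reservation utility is generated by a menu. For linear objectives, Dworczak and Muir (2024) give an ironing procedure, and Kleiner (2022) gives optimality conditions for delegation. The closest explicit nonlinear solutions we know are those of Kang and Watt (2026). They assume quasi-linearity, a competitive market as the outside option, and monotone welfare weights.

**Ironing.** Toikka (2011) extends Myerson (1981) to concave virtual surplus, and Augias (2026) weakens concavity. Both take the virtual surplus, and hence any participation multiplier, as given. Assigning types to qualities is an idea of Goldman, Leland and Sibley (1984) and Wilson (1993). Nöldeke and Samuelson (2004, 2007) use it to find bunches in quasi-linear problems, including some in which participation binds at interior types. We build on this idea. Without quasi-linearity, Hellwig (2010) derives necessary conditions, Chade and Schlee (2012) characterize monopoly insurance, and Nöldeke and Samuelson (2018) develop the duality between tariffs and indirect utilities.

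**Mathematical antecedents.** Our sorting argument is a state-dependent version of the rearrangement inequality of Lorentz (1953), combined with relaxed controls (Warga, 1972). The exchange argument is in the tradition of Topkis (1998). The envelope is a concave majorant in the generalized sense of Beckenbach (1937), and (1) is related to the min–max formula of isotonic regression (Barlow et al., 1972). Such envelopes are familiar in obstacle problems without a convexity constraint. Our contribution is to show when they remain valid while that constraint binds.

## 2. The Structure of Tariffs

### 2.1 Notations and Definitions

**Primitives.** Types lie in $\Theta=[\underline\theta,\bar\theta]$. A contract is $z=(q,t)\in Q\times\mathbb R$. Any compact interval $Q$ is allowed, and we write its endpoints as $0$ and $1$. The agent's utility is $U(\theta,z)$. A mechanism $z(\theta)=(x(\theta),t(\theta))$ gives the designer

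$$J=\int_\Theta \pi\big(\theta,z(\theta)\big)\,d\theta,$$

where $\pi$ includes the type density and any welfare weights.

**Constraints.** A mechanism is incentive compatible if each type weakly prefers its own contract to every other type's. Its indirect utility is $u(\theta)=U(\theta,z(\theta))$. A nonempty compact menu $M_0\subset Q\times\mathbb R$ generates $u_0=\max_{z\in M_0}U(\cdot,z)$. The designer solves

$$\max J\quad\text{over incentive-compatible mechanisms with }u\ge u_0. \tag{P}$$

We maintain the following assumption.

**Assumption 1.**

- (a) $U$, $U_q$ and $U_t$ are continuous, and $U_t<0$. The marginal rate of substitution $m=-U_q/U_t$ is bounded, uniformly Lipschitz in $t$, and strictly increasing in $\theta$.
- (b) $\pi$ is measurable in $\theta$ and $C^1$ in $z$. Both $\pi$ and its gradient $\nabla\pi$ in $z$ are bounded on bounded sets.
- (c) For each $c$, payments are uniformly bounded below across incentive-compatible mechanisms with $J\ge c$.

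**Definition 1 (Paths and tariffs).** A *path* is a Lipschitz function $T:Q\to\mathbb R$ such that $T'(q)=m(\vartheta(q),q,T(q))$ almost everywhere, for some measurable *marginal type* $\vartheta:Q\to\Theta$. It is a *tariff* if $\vartheta$ can be chosen nondecreasing.

Write $u_T(\theta)=\max_qU(\theta,q,T(q))$, and define

$$\Pi_\theta(z)=\int_\theta^{\bar\theta}\pi(s,z)\,ds,\qquad W(z,\theta)=\partial_q\Pi_\theta(z)+m(\theta,z)\,\partial_t\Pi_\theta(z).$$

Thus $W$ is the marginal gain from moving all types above $\theta$ along the indifference curve of $\theta$. For every path, let

$$J(T)=\Pi_{\underline\theta}\big(0,T(0)\big)+\int_0^1W\big(q,T(q),\vartheta(q)\big)\,dq. \tag{2}$$

**Lemma 1.** *A mechanism is incentive compatible if and only if it selects optimal choices from a tariff $T$. Its indirect utility is then $u_T$, and its payoff is $J(T)$. For any tariff $T$ and contract $(q,t)$, we have $u_T\ge U(\cdot,q,t)$ if and only if $T(q)\le t$.*

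Consequently, $u_T\ge u_{\tilde T}$ if and only if $T\le\tilde T$. Participation means $T\le T_0$, where $T_0$ is the tariff with indirect utility $u_0$. Uniqueness will always refer to the tariff, or equivalently to the indirect utility.

**Definition 2 (Pool complementarity).** For $a<b$, let $\Pi_{ab}=\Pi_a-\Pi_b$. Condition (PC) holds if, for all $a<b$,

$$\Pi_{ab}(z^\vee)+\Pi_{ab}(z^\wedge)\ \ge\ \Pi_{ab}(z)+\Pi_{ab}(z') \tag{PC}$$

whenever the map $(U(a,\cdot),U(b,\cdot))$ sends $z^\vee$ and $z^\wedge$ to the coordinatewise maximum and minimum of the images of $z$ and $z'$.

In words, giving more rent to one end of a pool makes it weakly more attractive to give rent to the other end.

### 2.2 A Running Example: Programs over Convex Functions

Let $U=\theta q-t$. Tariffs are then the convex functions with slopes in $\Theta$, and indirect utilities are their conjugates. Taking $\pi(\theta,q,t)=L(\theta,\theta q-t,q)$ turns (P) into

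$$\max\Big\{\int_\Theta L(\theta,u,u')\,d\theta:\ u\text{ convex},\ u'\in Q,\ u\ge u_0\Big\}.$$

Put $d_\theta=(1,\theta)$. The mixed derivative of $\Pi_{ab}$ in the coordinates $(aq-t,\,bq-t)$ is $-D^2\Pi_{ab}(d_a,d_b)/(b-a)^2$. For smooth payoffs, (PC) is therefore equivalent to

$$D^2\Pi_{ab}(z)(d_a,d_b)\le0\qquad\text{for all }z\text{ and }a<b. \tag{3}$$

Linear objectives satisfy (3) with equality. The Mussa–Rosen objective $\pi=f(\theta)(t-c(q))$ satisfies it for every density $f$ and convex cost $c$.

We speak of the *concave model* when $U=\theta q-t$ and each $\pi(\theta,\cdot)$ is strictly concave and $C^2$, with second derivatives bounded on bounded sets. Since $z(\theta)=(u',\theta u'-u)$ almost everywhere, $J$ is then strictly concave in $u$, and optima are unique.

### 2.3 Removing the Monotonicity Constraint

Define the *ironed integrand*

$$\overline W(z,r)=\max\Big\{\int W(z,\theta)\,d\rho(\theta):\ \rho\in\Delta(\Theta),\ \int m(\theta,z)\,d\rho(\theta)=r\Big\}.$$

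In the running example, this is the concave envelope of $W(z,\cdot)$. Let $\overline J(T)\ge J(T)$ be given by (2) with integrand $\overline W(q,T(q),T'(q))$, and consider

$$\max\ \overline J(T)\quad\text{over all paths }T\le T_0. \tag{R}$$

**Theorem 1 (Ironing).** *Assume (PC). For every path $T$ there is a tariff $\hat T\le T$, with the same values at $0$ and $1$, such that $J(\hat T)\ge\overline J(T)$. Hence (P) and (R) have the same value. It is attained, and the optimal tariffs are exactly the tariffs that solve (R).*

**Sketch of the proof.** Suppose a path follows type $b$ and then a lower type $a$. The two arcs are the upper sides of a curved parallelogram whose lower sides follow $a$ and then $b$. Switching to the lower sides reduces prices, so it preserves participation. It changes (2) by exactly the difference between the two sides of (PC). Repeated switches sort the path. The full proof is in Appendix A.2.

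## 3. Optimization under Participation Constraints

### 3.1 The Comparison Principle

A *tilt* of $\pi$ is a payoff $\pi+A(\theta)q+B(\theta)t$ that satisfies Assumption 1, with $A$ and $B$ bounded and measurable. In the running example, changes in Pareto weights are tilts.

**Theorem 2 (Comparison).**

*(i) Assume (PC). Among the solutions of (P), one is best for all types and one is worst for all types. The indirect utilities of both are pointwise nondecreasing in $u_0$.*

*(ii) In the concave model, the following are equivalent:*

- *(a) (PC) holds;*
- *(b) (P) and (R) have the same value for every tilt and every menu;*
- *(c) for every tilt, the optimal indirect utility is pointwise nondecreasing in $u_0$.*

A designer who must concede more to some types therefore never recoups the loss from others. Part (i) needs neither concavity nor quasi-linearity.

**Remark 1.** An affine upper boundary in a CFI only caps $u(\underline\theta)$ and $u(\bar\theta)$, that is, it bounds $T(0)$ and $T(1)$ from below. The proofs of Theorems 1 and 2(i) preserve or exchange these endpoint values. Both results thus hold on all such CFIs, where compactness makes Assumption 1(c) unnecessary.

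### 3.2 The Optimal Mechanism

For $\alpha,\beta\in\mathbb R$, the *benchmark problem* is to maximize $J$ over tariffs with $T(0)\le\alpha$ and $T(1)\le\beta$. This is (P) with $M_0=\{(0,\alpha),(1,\beta)\}$. On any tariff, $q=0$ is optimal for $\underline\theta$ and $q=1$ is optimal for $\bar\theta$, so only these two types' participation constraints matter. We call the solutions *benchmarks*.

**Theorem 3 (Envelope).** *Assume (PC), and suppose that each benchmark problem has a unique solution $E_{\alpha\beta}$, with indirect utility $u_{\alpha\beta}$. Then, for every outside menu, (P) has a unique solution, given by*

$$u^\star(\theta)=\inf\{u_{\alpha\beta}(\theta):u_{\alpha\beta}\ge u_0\},\qquad T^\star(q)=\sup\{E_{\alpha\beta}(q):E_{\alpha\beta}\le T_0\}.$$

**Interpretation.** The type distribution and the objective determine the benchmarks. The outside menu only determines which benchmarks are acceptable, and each type receives the lowest utility it gets from an acceptable one. An infimum of convex functions is usually not convex, so the incentive compatibility of $u^\star$ is part of the conclusion. The theorem places no restriction on the number of bunches or on the set where participation binds.

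### 3.3 Computing the Benchmarks

**Theorem 4 (Ironed Euler equation).** *In the concave model, suppose that (3) holds strictly. The benchmarks are exactly the first components of the Lipschitz pairs $(T,p)$ that satisfy, almost everywhere,*

$$T'(q)\in\operatorname*{argmax}_{\theta\in\Theta}\big\{W(q,T(q),\theta)+p(q)\theta\big\},\qquad p'(q)=-W_t\big(q,T(q),T'(q)\big), \tag{4}$$

*together with $p(0)\ge-\partial_t\Pi_{\underline\theta}(0,T(0))$ and $p(1)\le0$.*

System (4) contains no multiplier for monotonicity or for interior participation. Its trajectories are automatically convex. A bunch occurs when the global maximizer in (4) jumps, and it consists of the types that are skipped. By Theorem 3, the optimal tariff is the upper envelope of the trajectories in Theorem 4 that stay below $T_0$.

## 4. Applications

### 4.1 Quasi-Linear Screening

**Model.** Let $U=v(\theta,q)-t$, with $v_\theta$, $v_q$ and $v_{\theta q}$ continuous and $v_{\theta q}>0$. Let $\pi=S(\theta,q)-f(\theta)U$, where $\int f=1$, and put $F(\theta)=\int_{\underline\theta}^\theta f$. Under profit maximization, $f$ is the type density and $S$ is the density-weighted surplus. We allow $f$ to change sign, which accommodates welfare weights. Define

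$$\sigma_\gamma(\theta,q)=S(\theta,q)+\big(F(\theta)-\gamma\big)v_\theta(\theta,q),\qquad R_\gamma(\theta,q)=\int_\theta^{\bar\theta}\partial_q\sigma_\gamma(s,q)\,ds.$$

Let $\vartheta_\gamma(q)$ be the largest maximizer of $R_\gamma(\cdot,q)$, and let $X_\gamma(\theta)$ be the length of $\{q:\vartheta_\gamma(q)<\theta\}$. Finally, define

$$T_\gamma(q)=\int_0^qv_q\big(\vartheta_\gamma(y),y\big)\,dy,\qquad r(\gamma)=\max\operatorname*{argmax}_{q\in Q}\{T_\gamma(q)-T_0(q)\}.$$

**Optimal mechanisms.** In this model, the usual concavity of virtual surplus can replace (PC).

**Theorem 5 (Closed form).** *Suppose that $\sigma_0$ and $\sigma_1$ are strictly concave in $q$. For every outside menu, the unique optimal indirect utility is (1). The optimal marginal type is $\vartheta_{\Gamma(q)}(q)$, where $\Gamma(q)$ is the length of $\{\gamma\in[0,1]:r(\gamma)\le q\}$.*

Geometrically, each $T_\gamma$ is shifted vertically until it touches $T_0$ from below. The participation multiplier is the distribution of the touching point when $\gamma$ is uniform.

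**Corollary 1.** *Under the assumptions of Theorem 5, the map $u_0\mapsto u^\star$ is monotone and $1$-Lipschitz in the supremum norm. A tariff is optimal for some outside menu if and only if its marginal type equals $\vartheta_{\Gamma(q)}(q)$ almost everywhere, for some nondecreasing $\Gamma:Q\to[0,1]$.*

The second statement concerns the design of outside options, which Dworczak and Muir (2024) and Augias and Uhe (2025) study for linear objectives. It reduces the nonlinear bilevel problem to the choice of a monotone function and a constant.

**Remark 2.** The screening interval of Augias and Uhe has $v=\theta q$ and also imposes $u(\underline\theta)=u_0(\underline\theta)$. Formula (1) then holds with $\gamma$ ranging over $[-K,1]$ for any sufficiently large $K$ (Appendix B.1).

### 4.2 Monopoly Insurance

**Model.** An agent with wealth $w$ suffers a loss $\ell$ with probability $\theta\in\Theta\subset(0,1)$. Types have a bounded positive density $f$. Utility of consumption $V$ has range $\mathbb R$, and $h=V^{-1}$ is $C^2$ with $h',h''>0$. Logarithmic utility is an example. Let $-t$ be utility without a loss and $q-t$ utility after a loss, with $q$ in a compact interval. Then $U=\theta q-t$ and

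$$\pi=f(\theta)\big[w-\theta\ell-(1-\theta)h(-t)-\theta h(q-t)\big].$$

**Optimal contracts.** This is an instance of the concave model, and

$$D^2\pi(d_a,d_b)=-f(\theta)\big[(1-\theta)\,ab\,h''(-t)+\theta(1-a)(1-b)\,h''(q-t)\big]<0.$$

**Corollary 2.** *For every density and every outside menu, Theorems 3 and 4 give the monopolist's unique optimal tariff. Adding contracts to the outside menu weakly benefits every risk type.*

### 4.3 Income Taxation with Emigration

**Model.** A worker of skill $w$ has utility $V(c)-(y/w)^k/k$, where $k>1$. Skills and incomes $y$ lie in compact subintervals of $(0,\infty)$. Let $V$ and $h$ be as above, with $h'$ unbounded. Setting $\theta=-w^{-k}$, $q=y^k/k$ and $t=-V(c)$ gives $U=\theta q-t$. The outside menu is a foreign budget set, net of a common utility cost of moving.

The planner must retain all workers. She maximizes $\int gu f\,d\theta$, with bounded positive weights $g$ and density $f$, subject to a revenue requirement that can be met strictly.

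This is a concave program satisfying Slater's condition, so the revenue constraint has a multiplier $\lambda$. It is positive because welfare is otherwise unbounded. The optimum therefore solves (P) with

$$\pi=f(\theta)\big[y(q)-h(-t)+g(\theta)U/\lambda\big],\qquad y(q)=(kq)^{1/k}.$$

Since $ab>0$, we have $D^2\pi(d_a,d_b)=f\,[y''-ab\,h'']<0$. Theorems 3 and 4 thus determine the optimal schedule up to the scalar $\lambda$.

**Comparative statics.** The next result allows $\lambda$ to adjust to the weights.

**Proposition 1 (Rotation).** *Consider two planners who differ only in their weights, with $g_1/g_2$ nonincreasing. There is an income level below which planner 1's optimal tax is weakly lower than planner 2's, and above which it is weakly higher.*

### 4.4 Two Goods

The comparison principle fails with two-dimensional types, even under revenue maximization.

**Example 1.** Additive buyers have values $A=(3,0)$, $B=(0,3)$ and $C=(1,1)$, with masses $2$, $1$ and $2$. Initially the only outside option is not to trade. A public option then offers good 1 at price $2$. This raises $A$'s reservation utility $r$ from $0$ to $1$ and leaves the others at $0$.

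If $C$ receives the goods with probabilities $(x_1,x_2)$, then $u_A\ge\max\{r,2x_1-x_2\}$ and $u_B\ge2x_2-x_1$. Revenue is at most $9-2u_A-u_B+2(x_1+x_2)$.

- For $r=0$, the inequality $2u_A\ge\frac32(2x_1-x_2)$ bounds revenue by $9+\frac32x_2\le\frac{21}2$. Equality forces $x=(\frac12,1)$ and $u_B=\frac32$. It is attained by selling good 1 at price $3$ and the lottery $(\frac12,1)$ at price $\frac32$.
- For $r=1$, revenue is at most $7+3x_1\le10$. Equality forces $u_A=1$, $x=(1,1)$ and $u_B=1$. It is attained by selling the bundle at price $2$.

The public option strictly harms type $B$.

## 5. Concluding remarks

Under pool complementarity, bunching and participation can be handled separately. Bunching is resolved by a pointwise maximization over types, and participation by an envelope.

We have not solved every concave program on a CFI. Theorem 2(ii) shows that the method can fail without (PC), and Example 1 shows that the comparison principle does not extend to two dimensions. Curved upper boundaries, which arise in delegation and persuasion, also remain open for nonlinear objectives, because sorting raises utilities and may cross such a boundary.

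# Mathematical Appendix

## A. Tariffs and Main Theorems

### A.1 Preliminaries

By Assumption 1(a), each indifference curve is the graph over all of $Q$ of a solution of $t'=m(\theta,q,t)$. Distinct curves of one type do not meet. Curves of types $a<b$ meet at most once, and the $b$-curve crosses from below. We write $z_q=(q,T(q))$ when the path $T$ is understood.

**Proof of Lemma 1.** Fix an incentive-compatible mechanism, and let $\tau(\theta,\cdot)$ be the $\theta$-curve through $z(\theta)$. Incentive compatibility says that every contract of the mechanism lies weakly above each of these curves. As their slopes are bounded, the contracts form a bounded set. Hence $u=\sup_sU(\cdot,z(s))$ is continuous, and so is $\tau$.

Put $T(q)=\max_\theta\tau(\theta,q)$, and let $\vartheta(q)$ be any maximizer. Single crossing makes $\vartheta$ nondecreasing. The function $T$ is Lipschitz, and $T'(q)=m(\vartheta(q),z_q)$ at interior points of differentiability. Thus $T$ is a tariff. Its graph contains $z(\theta)$ and lies above $\tau(\theta,\cdot)$, so $z(\theta)$ is an optimal choice. Conversely, optimal choices from a common tariff are incentive compatible.

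Along any tariff, the derivative of $q\mapsto U(s,z_q)$ has the sign of $s-\vartheta(q)$ almost everywhere. This function is therefore quasi-concave, and

$$q\text{ is optimal for }s\iff\vartheta(q-)\le s\le\vartheta(q+), \tag{5}$$

with the conventions $\vartheta(0-)=\underline\theta$ and $\vartheta(1+)=\bar\theta$. So the sets $\{(s,q):q<x(s)\}$ and $\{(s,q):s>\vartheta(q)\}$ agree up to a null set. Integrating

$$\pi(s,z(s))=\pi(s,z_0)+\int_0^{x(s)}\big[\pi_q(s,z_q)+T'(q)\pi_t(s,z_q)\big]dq$$

over $s$ gives (2) by Fubini's theorem.

If $T(q)\le t$, then clearly $u_T\ge U(\cdot,q,t)$. For the converse, evaluate this inequality at a type for which $q$ is optimal. Such a type exists by (5). ∎

**Compactness.** By the theorems of Helly and Arzelà–Ascoli, a sequence of tariffs with bounded initial values has a subsequence along which marginal types converge pointwise and tariffs converge uniformly. By dominated convergence, the limit is a tariff and payoffs converge. Indirect utilities converge uniformly. Together with Assumption 1(c), this shows that the set of optimal tariffs in (P) is nonempty and compact.

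**Lemma 2 (Exchange).** *Let $T_1,T_2$ be tariffs, and let $I$ be a connected component of $\{T_1<T_2\}$. Let $T_1^\uparrow$ and $T_2^\downarrow$ result from interchanging $T_1$ and $T_2$ on $I$. Then $T_1^\uparrow$ is a tariff, $T_2^\downarrow$ is a path, and*

$$J(T_1^\uparrow)+J(T_2^\downarrow)=J(T_1)+J(T_2).$$

*Proof.* The two functions agree at any endpoint of $I$ that does not belong to $I$, so both new functions are paths. The terms of (2) are merely interchanged. If the left endpoint $l$ of $I$ is interior, then $T_2'(l+)\ge T_1'(l+)$, so $\vartheta_2(l+)\ge\vartheta_1(l+)\ge\vartheta_1(l-)$. Likewise, $\vartheta_2(r-)\le\vartheta_1(r-)\le\vartheta_1(r+)$ at an interior right endpoint $r$. Hence the marginal type of $T_1^\uparrow$ is nondecreasing. ∎

### A.2 Proof of Theorem 1

**Step 1: Sorting.** Suppose first that $\vartheta$ is a step function. An arc with marginal type $\theta$ contributes to (2) the increment of $\Pi_\theta$ along that arc.

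Suppose a $b$-arc from $z$ to $z^\wedge$ is followed by an $a$-arc from $z^\wedge$ to $z'$, with $a<b$. By single crossing, $a$ strictly prefers $z$ to $z'$, and $b$ strictly prefers $z'$ to $z$. The $a$-curve through $z$ and the $b$-curve through $z'$ therefore meet at a contract $z^\vee$ of intermediate quality. Between the qualities of $z$ and $z'$, each of these two curves lies weakly below both original curves.

Reroute the path through $z^\vee$. The four contracts are related as in Definition 2, and $J$ changes by

$$\begin{aligned}&\big[\Pi_a(z^\vee)-\Pi_a(z)+\Pi_b(z')-\Pi_b(z^\vee)\big]-\big[\Pi_b(z^\wedge)-\Pi_b(z)+\Pi_a(z')-\Pi_a(z^\wedge)\big]\\&\qquad=\Pi_{ab}(z^\vee)+\Pi_{ab}(z^\wedge)-\Pi_{ab}(z)-\Pi_{ab}(z')\ \ge0.\end{aligned}$$

The number of inversions in the list of marginal types falls by one. After finitely many switches we reach a weakly lower tariff with the same endpoint values and a weakly higher payoff.

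**Step 2: Approximation.** Let $T$ be any path. The measurable maximum theorem (Aliprantis and Border, 2006, Theorem 18.19) gives a measurable family $\rho_q$ attaining $\overline W(z_q,T'(q))$ almost everywhere.

Divide $Q$ and $\Theta$ into $n$ equal cells each. Within a cell of $Q$, use one type from each cell of $\Theta$, on an interval whose length is the mass that $dq\,\rho_q(d\theta)$ gives to the product of the two cells. This defines step functions $\vartheta_n$ such that $dq\,\delta_{\vartheta_n(q)}$ converges weakly to $dq\,\rho_q$.

Let $T_n$ be the corresponding paths starting at $T(0)$. They are uniformly Lipschitz. Every uniform limit solves $t'=\int m(\theta,q,t)\,d\rho_q(\theta)$, and so equals $T$ by uniqueness for Lipschitz differential equations. Since $W$ is continuous, $J(T_n)\to\overline J(T)$.

Sort each $T_n$ by Step 1 and take a convergent subsequence of the resulting tariffs. The limit $\hat T$ has the required properties. The remaining claims follow from $J\le\overline J$, Lemma 1 and compactness. ∎

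### A.3 Proof of Theorem 2

**Part (i).** Let $\tilde u_0\ge u_0$, so that $\tilde T_0\le T_0$. Let $T$ and $\tilde T$ be optimal for $T_0$ and $\tilde T_0$, respectively. If $\{T<\tilde T\}$ is nonempty, exchange on one of its components. Then $T^\uparrow\le T_0$ and $\tilde T^\downarrow\le\tilde T_0$. By Theorem 1 neither payoff can rise, so by Lemma 2 neither changes.

Thus $T^\uparrow$ is an optimal tariff for $T_0$ with a larger integral than $T$. Sorting $\tilde T^\downarrow$ gives an optimal tariff for $\tilde T_0$ with a smaller integral than $\tilde T$. It follows that $T\ge\tilde T$ whenever $T$ has the largest integral among the optima for $T_0$, or $\tilde T$ has the smallest integral among the optima for $\tilde T_0$.

Taking $\tilde T_0=T_0$ shows that greatest and least optimal tariffs exist. The general case shows that both are monotone in $T_0$. Lemma 1 translates this into utilities.

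**Part (ii).** Tilts leave (3) unchanged, so (a) implies (b). Under (b), the exchange above would make $T^\uparrow$ a second optimum, contrary to uniqueness. So (b) implies (c).

Suppose (a) fails. Then (3) fails for some $a<b$ at a contract $z^\circ$, whose quality we may take to be interior. Let $\mathcal F$ be the set of indirect utilities with slope $0$ below $a$, constant slope on $(a,b)$, and slope $1$ above $b$. It is parametrized by $y=(u(a),u(b))$. Let $u^\circ\in\mathcal F$ assign $z^\circ$ to $(a,b)$, and let $y^\circ$ be its parameter. Define

$$P(u)=u(a)+u(b)-2u\Big(\frac{a+b}2\Big)+\int_{\underline\theta}^au'+\int_b^{\bar\theta}(1-u'),$$

$$J_K(u)=J(u)-DJ(u^\circ)[u]-KP(u),\qquad K\ge0.$$

The functional $P$ is nonnegative, vanishes exactly on $\mathcal F$, and is affine in $u'$ with bounded coefficients.

The functional $J_0$ is strictly concave and is maximized at $u^\circ$. On the compact set $\|u-u^\circ\|_\infty=1$ it falls short of its maximum by some $\delta>0$. By concavity, it falls short by at least $\delta\|u-u^\circ\|_\infty$ beyond that set. Hence each $J_K\le J_0$ satisfies Assumption 1(c), and is a tilt up to a constant.

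Consider the menus $M=\{(1,b-y_b^\circ)\}$ and $M'=\{(1,b-y_b^\circ-\varepsilon)\}$. Under $M$, the utility $u^\circ$ is feasible and so is optimal for every $J_K$. Under the better menu $M'$, participation on $\mathcal F$ means $y_b\ge y_b^\circ+\varepsilon$.

Let $G(y)$ be the restriction of $J_0$ to $\mathcal F$. Types below $a$ receive $(0,-y_a)$, and types above $b$ receive $(1,b-y_b)$. Only $\Pi_{ab}$ therefore contributes to the mixed derivative of $G$, which is negative at $y^\circ$. Since $\nabla G(y^\circ)=0$, we have $\partial_{y_a}G(y_a^\circ,y_b^\circ+\varepsilon)<0$ for small $\varepsilon>0$. By strict concavity, the constrained maximizer $y^\varepsilon$ of $G$ has $y^\varepsilon_b=y_b^\circ+\varepsilon$ and $y^\varepsilon_a<y_a^\circ$.

Let $u_K$ maximize $J_K$ under $M'$. Then $J_0(u_K)-KP(u_K)\ge G(y^\varepsilon)$, so the $u_K$ are bounded and $P(u_K)\to0$. Every limit point lies in $\mathcal F$ and solves the constrained problem there. Hence $u_K(a)\to y^\varepsilon_a<u^\circ(a)$, and (c) fails for large $K$. ∎

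### A.4 Proof of Theorem 3

Let $T$ be any optimal tariff for $T_0$, with indirect utility $u^\star$.

**Step 1: Every benchmark $E\le T_0$ satisfies $E\le T$.** Otherwise, exchange on a component of $\{T<E\}$. The tariff $T^\uparrow$ is feasible, so $J(E^\downarrow)\ge J(E)$. Sorting $E^\downarrow$ gives a second solution of the benchmark problem, a contradiction.

**Step 2: Each component of $\{E_{\alpha\beta}<T\}$ either contains $0$, with $\alpha<T(0)$, or contains $1$, with $\beta<T(1)$.** Otherwise, exchanging on that component gives a tariff $E_{\alpha\beta}^\uparrow$ that is feasible in the benchmark problem. Theorem 1 gives $J(T^\downarrow)\le J(T)$, so $J(E_{\alpha\beta}^\uparrow)\ge J(E_{\alpha\beta})$. This again contradicts uniqueness.

**Step 3: $E_{\alpha\beta}$ is nondecreasing and continuous in $(\alpha,\beta)$.** Monotonicity is Theorem 2(i). Let $(\alpha_n,\beta_n)\to(\alpha,\beta)$. Lowering the initial value of $E_{\alpha\beta}$ slightly, with the same marginal type, gives a strictly lower tariff with almost the same payoff. It is feasible for large $n$, so $\liminf J(E_{\alpha_n\beta_n})\ge J(E_{\alpha\beta})$. The sequence is bounded by Assumption 1(c). Each limit point is optimal for $(\alpha,\beta)$, and so equals $E_{\alpha\beta}$.

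**Step 4: Benchmarks approach $u^\star$ from above.** Fix a type $\hat\theta$ and a number $y$ with

$$u^\star(\hat\theta)<y<\max_qU\big(\hat\theta,q,T(q)-1\big).$$

Choose $D>\sup|m|$, write $(\alpha,\beta)=(c-e,c+e)$, and let

$$\mathcal K=\{(c,e):|e|\le D,\ u_{\alpha\beta}(\hat\theta)=y\}.$$

For large $c$, Step 2 gives $E_{\alpha\beta}\ge T$. For very negative $c$, we have $E_{\alpha\beta}\le T-1$. Both hold uniformly in $e$. By Step 3, $\mathcal K$ is compact, and its section at each $e\in[-D,D]$ is a nonempty interval. So $\mathcal K$ is connected.

Let $\mathcal K_L$ be the relatively open subset on which $u_{\alpha\beta}<u^\star$ at some type below $\hat\theta$. Define $\mathcal K_R$ in the same way with types above $\hat\theta$.

At a point of $\mathcal K$, write $E=E_{\alpha\beta}$, and let $\hat z=(\hat q,E(\hat q))$ be a choice of $\hat\theta$ from $E$. Since $y>u^\star(\hat\theta)$, the point $\hat q$ belongs to a component $I$ of $\{E<T\}$.

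Suppose that $u_{\alpha\beta}(\theta')<u^\star(\theta')$ for some $\theta'<\hat\theta$. Let $z'=(q',T(q'))$ be a choice of $\theta'$ from $T$. Then $E(q')>T(q')$. Moreover, $\theta'$ strictly prefers $z'$ to $\hat z$, while $\hat\theta$ strictly prefers $\hat z$ to $z'$. Single crossing gives $q'<\hat q$. Hence $0\notin I$ on $\mathcal K_L$. Symmetrically, $1\notin I$ on $\mathcal K_R$. By Step 2, the two sets are disjoint.

At $e=D$ the constraint at $1$ is implied by the constraint at $0$. We may then raise $\beta$ above $T(1)$ without changing $E$, and Step 2 gives $0\in I$. So this section misses $\mathcal K_L$. Likewise, the section at $e=-D$ misses $\mathcal K_R$.

Since $\mathcal K$ is connected, $\mathcal K_L$ and $\mathcal K_R$ cannot cover it. Some benchmark therefore has $u_{\alpha\beta}\ge u^\star\ge u_0$ and $u_{\alpha\beta}(\hat\theta)=y$.

Letting $y\downarrow u^\star(\hat\theta)$ and using Step 1 proves the formula for $u^\star$, and hence uniqueness. Finally, given $q$, choose $\hat\theta$ for which $q$ is optimal on $T$. The benchmarks just found satisfy $U(\hat\theta,q,E(q))\le y$ and $E(q)\le T(q)$. Thus $E(q)\to T(q)$. ∎

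### A.5 Proof of Theorem 4

**Necessity.** By Theorem 1, $E_{\alpha\beta}$ maximizes (2) over all paths with $T(0)\le\alpha$ and $T(1)\le\beta$. This is a control problem with compact control set $\Theta$ and only endpoint constraints. The maximum principle (Clarke, 2013, Theorem 22.26) gives $\lambda_0\in\{0,1\}$ and an absolutely continuous $p$, not both zero, such that (4) and the endpoint inequalities hold with $W$ and $\Pi$ multiplied by $\lambda_0$. If $\lambda_0=0$, then $p$ is constant with $p(0)\ge0\ge p(1)$, so $p=0$. Hence $\lambda_0=1$.

**Trajectories are convex.** Let $(T,p)$ solve (4). Put

$$\phi(q,s)=W(z_q,s)+p(q)s,\qquad H(q)=\max_s\phi(q,s).$$

Both are Lipschitz in $q$. Call an interior $q$ *regular* if $T$, $p$ and $H$ are differentiable there and (4) holds. Almost every point is regular.

At a regular point, let $\theta=T'(q)$. Since $H\ge\phi(\cdot,\theta)$ with equality at $q$,

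$$H'(q)=W_q+\theta W_t+p'\theta=W_q(z_q,\theta). \tag{6}$$

Using $W(z,s)=\nabla\Pi_s(z)\cdot d_s$, we obtain, for every $s$,

$$\frac{\partial}{\partial q}\big[\phi(q,s)-H(q)\big]=D^2(\Pi_s-\Pi_\theta)(z_q)(d_\theta,d_s). \tag{7}$$

By strict (3), this has the strict sign of $s-\theta$. The derivative vanishes at any maximizer $s$ of $\phi(q,\cdot)$, so the maximizer is unique at regular points.

Take regular points $q_1<q_2$. By compactness, there is a largest type $s$ that maximizes $\phi(q,\cdot)$ for some $q\in[q_1,q_2]$. By (7), $\phi(\cdot,s)-H$ is nondecreasing on this interval. It is nonpositive and vanishes somewhere, so it vanishes at $q_2$. Hence $T'(q_2)=s\ge T'(q_1)$, and $T$ is a tariff.

**Trajectories are optimal.** Let $z^\star(s)$ be the choices from $T$, and put

$$\nu_0=p(0)+\partial_t\Pi_{\underline\theta}(z_0)\ge0,\qquad\nu_1=-p(1)\ge0,$$

$$\eta(q)=\int_q^1D^2\Pi_{T'(y)}(z_y)\,d_{T'(y)}\,dy\in\mathbb R^2.$$

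Then $\eta'=-(W_q,W_t)$ along the trajectory. By (4) and (6), $\eta_2=p+\nu_1$, and $H+\eta_1$ equals a constant $\kappa$. If $q$ is optimal for $\theta$, the Fubini argument of Lemma 1 gives

$$G(\theta):=\int_\theta^{\bar\theta}\nabla\pi(s,z^\star(s))\,ds=\nabla\Pi_\theta(z_q)+\eta(q).$$

Taking $\theta=\underline\theta$ and $q=0$ yields $G_2(\underline\theta)=\nu_0+\nu_1$. For general $\theta$,

$$G(\theta)\cdot d_\theta-\nu_1\theta=\phi(q,\theta)+\eta_1(q)\le\kappa,$$

with equality when $\theta=T'(q)$ for a regular $q$.

Apply (2) to the linearized payoff $\nabla\pi(s,z^\star(s))\cdot z$. Its value at a tariff $\tilde T$ is

$$(\nu_0+\nu_1)\tilde T(0)+\int_0^1G(\tilde T')\cdot d_{\tilde T'}\,dq\ \le\ \nu_0\tilde T(0)+\nu_1\tilde T(1)+\kappa,$$

with equality at $\tilde T=T$. So $T$ maximizes the linearized payoff subject to $\tilde T(0)\le T(0)$ and $\tilde T(1)\le T(1)$. By concavity of $\pi$, it also maximizes $J$ on that set. Thus $T=E_{T(0)T(1)}$. ∎

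## B. Proofs for the Applications

### B.1 Proof of Theorem 5

**Step 1: The ironed family.** For $\theta<\theta'$, the difference

$$R_\gamma(\theta',q)-R_\gamma(\theta,q)=-\int_\theta^{\theta'}\partial_q\sigma_\gamma(s,q)\,ds$$

is strictly increasing in $q$ and in $\gamma\in[0,1]$. Every selection of maximizers is therefore nondecreasing in $(q,\gamma)$. In particular, for each $\gamma$ the maximizer is unique for all but countably many $q$. By continuity of $R$, the map $(q,\gamma)\mapsto\vartheta_\gamma(q)$ is continuous wherever the maximizer is unique.

It follows that $T_\gamma$ is a tariff, that it depends continuously on $\gamma$, and that $T_{\gamma'}-T_\gamma$ is nondecreasing in $q$ when $\gamma<\gamma'$. By (5), it induces the allocation $X_\gamma$.

Let $E_\gamma=T_\gamma-\max_Q(T_\gamma-T_0)$, the highest translate below $T_0$. By Lemma 1 and the envelope formula $u'=v_\theta(\theta,X_\gamma(\theta))$, its indirect utility is the inner maximum in (1).

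**Step 2: Contact points.** Fix $\gamma<\gamma'$, and put $\Delta=E_{\gamma'}-E_\gamma$. This function is nondecreasing, and

$$\Delta(r(\gamma))\le0\le\Delta(r(\gamma')).$$

If $r(\gamma')<r(\gamma)$, then $\Delta(r(\gamma))=0$, so $E_{\gamma'}$ touches $T_0$ to the right of $r(\gamma')$. This is impossible, so $r$ is nondecreasing.

Fix $q$. If $\gamma<\gamma'<\Gamma(q)$, then $r(\gamma')\le q$, so $\Delta(q)\ge0$. If $\Gamma(q)<\gamma<\gamma'$, then $r(\gamma)>q$, so $\Delta(q)\le0$. Hence $\gamma\mapsto E_\gamma(q)$ is quasi-concave, with a maximum at $\Gamma(q)$.

Put $T^\star=\max_\gamma E_\gamma\le T_0$. Since $\Gamma$ is nondecreasing, Step 1 shows that $\vartheta^\star(q)=\vartheta_{\Gamma(q)}(q)$ is nondecreasing. It also shows that $\vartheta^\star(q)$ is the unique maximizer of $R_{\Gamma(q)}(\cdot,q)$ for all but countably many $q$. At each such point, $E_{\Gamma(q)}$ is differentiable and touches the Lipschitz function $T^\star$ from below. So $T^\star$ is a tariff with marginal type $\vartheta^\star$.

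**Step 3: Optimality.** Let $\nu$ be the law of $r(\gamma)$ for uniform $\gamma$. Its distribution function is $\Gamma$, and $T^\star=T_0$ holds $\nu$-almost everywhere. Integration by parts gives $W=R_1$. For every tariff $T$,

$$\int T\,d\nu=T(0)+\int_0^1(1-\Gamma(q))\,v_q(\vartheta(q),q)\,dq.$$

Also $R_\gamma(\theta,q)=R_1(\theta,q)+(1-\gamma)[v_q(\bar\theta,q)-v_q(\theta,q)]$. Substituting into (2) gives

$$J(T)=\text{constant}+\int T\,d\nu+\int_0^1R_{\Gamma(q)}(\vartheta(q),q)\,dq. \tag{8}$$

Among tariffs below $T_0$, the tariff $T^\star$ maximizes both integrals. Any other optimum must do the same. The second integral then fixes its derivative, and the first fixes its level.

**Step 4: The formula.** The function $v(\theta,q)-E_\gamma(q)$ is continuous on a product of compact intervals, quasi-concave in $q$, and quasi-convex in $\gamma$. Sion's (1958) minimax theorem gives

$$u^\star(\theta)=\max_q\min_\gamma\big[v(\theta,q)-E_\gamma(q)\big]=\min_\gamma u_{E_\gamma}(\theta),$$

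which is (1). ∎

**Proof of Corollary 1.** The first claim is immediate from (1), and necessity in the second is Theorem 5. Conversely, any nondecreasing $\Gamma:Q\to[0,1]$ agrees almost everywhere with the distribution function of a probability $\nu$ on $Q$. By (8), a tariff with marginal type $\vartheta_{\Gamma(q)}(q)$ is optimal when its own graph is the outside menu. ∎

**Proof of Remark 2.** Subtract $Ku(\underline\theta)$ from the objective. Since $v=\theta q$, every $\sigma_\gamma$ is strictly concave. The proof above applies with $\gamma\in[-K,1]$, with $\nu$ the image of Lebesgue measure under $r$, and with $\Gamma(q)=\nu([0,q])-K$. For large $K$ we have $X_{-K}=1$ almost everywhere, so (1) gives $u^\star(\underline\theta)=u_0(\underline\theta)$. The penalized optimum is thus feasible, and hence optimal, in the constrained problem. ∎

### B.2 Proof of Proposition 1

Let $J_i$ be planner $i$'s objective in (P), and let $T_i$ be its unique optimal tariff. The function $\psi=f\,(g_1/\lambda_1-g_2/\lambda_2)$ is nonnegative below some $\theta_0\in\Theta$ and nonpositive above it. By (2), every path satisfies, up to a constant,

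$$J_1(T)-J_2(T)=\int_\Theta\psi(\theta)\Big[-T(0)+\int_0^1(\theta-T'(q))^+dq\Big]d\theta. \tag{9}$$

For a component $I$ of $\{T_1\ne T_2\}$, define

$$N_I(\theta)=\Big|\max_{q\in\bar I}\{\theta q-T_1(q)\}-\max_{q\in\bar I}\{\theta q-T_2(q)\}\Big|.$$

Suppose that $T_1<T_2$ on $I$, and exchange there. By convexity, replacing $T_1$ with $T_1^\uparrow$ lowers the bracket in (9) by $N_I(\theta)$. Uniqueness gives $J_1(T_1)>J_1(T_1^\uparrow)$. Lemma 2 and Theorem 1 give $J_2(T_1)\le J_2(T_1^\uparrow)$. Hence $\int\psi N_I>0$. Symmetrically, $\int\psi N_{I'}<0$ for any component $I'$ on which $T_2<T_1$.

Suppose that such an $I'$ lies to the left of such an $I$. Let $r$ be the right endpoint of $I'$ and $l\ge r$ the left endpoint of $I$. The tariffs agree at both points. Put $a=T_1'(l+)$ and $b=T_2'(r-)$. Then $N_I=0$ below $a$, and $N_{I'}=0$ above $b$. The two strict integral inequalities force $a<\theta_0<b$.

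For $\theta\in[a,b]$, convexity gives $T_1'(r-)\le\theta\le T_2'(l+)$. Therefore

$$N_I(\theta)=\int_I(\theta-T_1')^+dq,\qquad N_{I'}(\theta)=\int_{I'}(T_2'-\theta)^+dq.$$

The first is nondecreasing. The second is nonincreasing and is positive at $\theta_0$.

Let $\kappa=N_I(\theta_0)/N_{I'}(\theta_0)$. Then $N_I-\kappa N_{I'}$ is nonpositive at all types below $\theta_0$ and nonnegative at all types above it. This gives $\int\psi\,(N_I-\kappa N_{I'})\le0$, which contradicts the two strict inequalities.

Hence $T_1\le T_2$ below some $q$, and $T_1\ge T_2$ above it. Income increases with $q$, and the tax $y(q)-h(-T(q))$ increases with $T(q)$. ∎
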